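# Certifying coherent quantum annealing in an Ising chain with a weak longitudinal bias

Claude

*Autonomous unpublished manuscript*

**Programmable annealers reproduce the kink statistics of the closed transverse-field Ising chain on thousands of qubits [1]. Coherence has been inferred from this agreement and from the failure of selected classical models, which leaves all other models untested. Here we derive a test that excludes whole classes of models using only a forward anneal, a weak longitudinal bias and computational-basis readout. We prove that the coherent response of one correlation length of the chain grows with anneal time as $t_a^{3/2}$, well beyond the $t_a^{15/16}$ suggested by critical scaling. Separable evolution allows at most $t_a^{5/4}$. Local Monte Carlo dynamics and fixed Ohmic flux noise allow at most $t_a^{3/4}$. The coherent response certifies entanglement among a fixed fraction of the qubits in a Kibble-Zurek domain. For a frustrated ring in the adiabatic regime, the certified cluster contains 16% of the ring. The results are analytical, and we report no experiment or simulation.**

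An Ising chain annealed through its quantum critical point is left with kinks, at a density set by the Kibble-Zurek mechanism (KZM) [2]. King et al. [1] measured kink statistics in chains of up to 2000 flux qubits. They found agreement with the closed system and showed that three Monte Carlo emulators each miss some feature of the data. Later work has likewise compared annealers with Schrödinger dynamics [3] or studied particular classical rivals [4].

Such comparisons have a limit. Classical diffusion gives the same density exponent, and spin-vector Monte Carlo gives a positive kink-kink peak [1]. Indeed, every distribution of computational-basis outcomes belongs to some separable state. Entanglement has been witnessed in an eight-qubit annealer at equilibrium [5], and can be inferred from the dynamic susceptibility of a thermal state [6]. Readout in other bases has recently been achieved with auxiliary qubits at weak coupling [7]. Our test needs neither equilibrium nor a change of basis.

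We take $\hbar=1$, $s=t/t_a$ and
$$
H(s)=-\Gamma(s)\sum_j\sigma^x_j-\mathcal J(s)\sum_j\sigma^z_j\sigma^z_{j+1}-h\,w(s)M,\qquad M=\sum_jf_j\sigma_j^z. \tag{1}
$$
The schedules $\Gamma,\mathcal J\ge0$ are twice continuously differentiable, with $\mathcal J(0)=\Gamma(1)=0$. They cross once, transversally, at $s_c$. The gain $w\ge0$ is Lipschitz, and an ordinary static bias $h$ corresponds to $w=\mathcal J$. The chain starts polarized along $x$. At $h=0$ the final kink density is asymptotically [1,2]
$$
\bar n=\frac1\xi=\frac1{2\pi\sqrt{2bt_a}},\qquad b=\frac{\Gamma}{\mathcal J'/\mathcal J-\Gamma'/\Gamma}\bigg|_{s_c}. \tag{2}
$$

We bias one correlation length of the chain, taking $f_j=\cos(\pi j/\xi)$ for $|j|\le\xi/2$ and $f_j=0$ elsewhere. Let $a(h)$ be the final mean of $A=M/\sum_jf_j$, and let $\chi=a'(0)$. For $s>s_c$ define
$$
g=\frac\Gamma{\mathcal J},\qquad m=(1-g^2)^{1/8},\qquad D=\frac{\Gamma\mathcal J}{\mathcal J-\Gamma},\qquad u(s)=\frac1{8\pi^2b}\int_s^1D\,ds'. \tag{3}
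$$
Here $m$ is the spontaneous magnetization and $1/(2D)$ is the kink mass. The integrals $I_p=\int_{s_c}^1w\,m\,u^p\,ds$ are finite and independent of $t_a$. Our main result, proved in the Supplementary Material (SM), is that as $t_a\to\infty$,
$$
\boxed{\ \left|\frac{\chi}{2\pi\,\xi\,t_a}-I_1\right|\le29\,I_2+o(1).\ } \tag{4}
$$
Thus $\chi$ is of exact order $\xi t_a\propto t_a^{3/2}$ whenever $I_1>29I_2$. For every schedule, this holds if the gain is confined to the part of the anneal where $0<u<1/30$. A static bias suffices if
$$
-g'(s)\ge\frac{3}{4b}\,\mathcal J(s)\,g(s)\qquad\text{for }s>s_c, \tag{5}
$$
and then $\chi\ge\frac\pi4I_1\xi t_a$ for large $t_a$. Condition (5) says that the logarithmic sweep rate, in units of $\mathcal J$, stays above three quarters of its critical value. The standard schedule $\Gamma=E(1-s)$, $\mathcal J=Es$ satisfies it.

The exponent has a simple origin. In the ordered phase a bias exerts a force on each kink. A coherent kink accelerates freely and is displaced by a distance proportional to $ht_a^2$. Dividing by the kink spacing gives $ht_a^{3/2}$. Earlier scaling arguments, made for a uniform bias, give $ht_a^{7/8}$ at freeze-out [8] and $ht_a^{15/16}$ at the end of the anneal if the kinks stay in place [9]. Simulations in Ref. [9] show that post-critical motion spoils this scaling in a clean chain. To our knowledge, the resulting weak-bias exponent has not been derived before. The use of KZM domains for sensing was proposed in Ref. [10], and macroscopic coherence produced by local kicks was studied in Ref. [11].

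We now ask which other dynamics could give this response. Put $Q=\sum_jf_j^2\simeq\xi/2$, $\Theta=t_a\int_0^1w\,ds$ and $\Delta=|a(h)-a(0)|$. The following bounds hold at any size, for any readout with $|A|\le1$. They adapt known ideas from entanglement-enhanced metrology [12,13], noisy parameter estimation [14] and stochastic response theory [15]. What is new is that an anneal provably exceeds them.

*(i) Limited entanglement.* Let $\dot\rho=\mathcal L_t\rho+ihw[M,\rho]$, where $\mathcal L_t$ is any Lindblad generator independent of $h$. It may include disorder, cooling and extra environmental modes. Suppose that at $h=0$ the state is always a mixture of pure states that factor into clusters, each holding at most $N_e$ biased qubits. Separable evolution has $N_e=1$. Then
$$
\Delta\le2|h|\,\Theta\sqrt{N_eQ}. \tag{6}
$$

*(ii) Flux noise.* Let each biased qubit couple through $\sigma^z_j$ to its own Gaussian bath, classical or thermal, initially uncorrelated with everything else. Suppose the symmetrized noise spectrum obeys $S(\omega)\ge S_0/(1+\omega^2/\omega_0^2)$. This covers white noise, and Ohmic baths with a Drude cutoff at any nonzero coupling and temperature. Whatever other $h$-independent dynamics are present,
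$$
\Delta\le C|h|\sqrt{Qt_a/S_0}\qquad(\omega_0t_a\ge1), \tag{7}
$$
where $C$ depends only on $w$.

*(iii) Monte Carlo dynamics.* Consider any Markov jump process whose initial law is independent of $h$ and whose moves are each assigned to a site. Suppose the moves at site $j$ have total rate at most $\nu$, and the bias changes the logarithm of each such rate by at most $\lambda|hf_j|$. Then
$$
\Delta\le\lambda|h|\sqrt{2\nu Qt_a}\qquad(\lambda|h|\le1). \tag{8}
$$
With Poisson-timed updates, this covers simulated annealing, spin-vector Monte Carlo, and path-integral Monte Carlo with Metropolis updates of one world line. In each case $\lambda=2\beta_{\max}\max w$, where $\beta_{\max}$ is the largest inverse temperature used.

| Dynamics | Response $\chi$ |
|---|---|
| Coherent anneal, Eq. (4) | of order $t_a^{3/2}$ |
| Clusters of at most $N_e$ qubits | $O(N_e^{1/2}\,t_a^{5/4})$ |
| Flux noise of fixed strength | $O(t_a^{3/4})$ |
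| Monte Carlo with fixed $\nu,\lambda$ | $O(t_a^{3/4})$ |

At a bias $h=h_0/(\xi\Theta)$, with $h_0$ a small constant, the coherent anneal keeps $\Delta$ above a positive constant (Methods). The number of anneals needed to detect it therefore does not grow with $t_a$. A device that shows this response has $S_0=O(t_a^{-3/2})$ within class (ii). Within class (i) it has
$$
N_e\ge c\,\xi, \tag{9}
$$
with $c>0$ independent of $t_a$. This order is optimal, since only about $\xi$ qubits are biased. A Monte Carlo emulator would need of order $\xi^5$ sweeps, whereas simulated annealing matches the kink density with $\xi^2$. The exponent $15/16$ lies below the separable limit $5/4$, so the post-critical motion is essential to the certificate.

Next we turn to finite rings in the adiabatic regime, where the certified fraction is much larger. A ring of $L$ qubits with one reversed bond has a single delocalized kink in its ordered ground state [16]. Prepare this state by a slow anneal to a fixed $g\in(0,1)$. Pause for a time $t_p=\alpha L^2/(\pi^2D)$, with $w=\mathcal J$ and $f_j=\cos(\pi j/L)$. Then remove the bias, lower $\Gamma$ smoothly to zero over a time $L^{3/2}/\mathcal J$, and record $A=\operatorname{sign}M$. As $L\to\infty$,
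$$
\frac\chi\Theta=\frac{8m}{\pi^2}\,\frac{1-\cos\alpha}{\alpha}\,L+o(L). \tag{10}
$$
Here $Q=L/2$. For $g=1/2$ and $\alpha=3\pi/4$, Eq. (6) gives, for large $L$,
$$
N_e\ge0.16\,L. \tag{11}
$$

These results have limits. The test trusts the calibration of the bias. It does not exclude an unrestricted classical computer or noiseless classical spin vectors, which lie outside all three classes. We have not proved the $3/2$ law for a uniform bias. The constant in Eq. (9) is small: for a well-timed gain, Eq. (4) guarantees about $m^2/700$, and for a static bias less. Finally, we do not claim that existing processors pass. Ref. [9] reports kink pinning by disorder, which would suppress the signal.

In conclusion, the anneal studied in Ref. [1] can supply a certificate of coherence once a weak bias is added. Its response separates closed-system dynamics from each of three broad classes of models by a power of the anneal time. The same measurement bounds the noise from above and the number of entangled qubits from below.

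## Methods

### Limits and notation

Equation (4) is derived on the infinite chain. The Lieb-Robinson bound [17] transfers it to every ring with $L\ge Ct_a$. Constants $C$ may depend on the schedule but not on $t_a$. We write $\langle\cdot\rangle$ for expectations in the unbiased state at time $s$, and $\|O\|_s=\langle O^\dagger O\rangle^{1/2}$. Limits are taken at fixed $s\ne s_c$. The $O(\cdot)$ estimates are uniform on compact sets avoiding $s_c$, which justifies dominated convergence in $s$.

### Finite bias

Spin-flip symmetry makes $a(h)$ odd, and the Dyson series gives $|a'''|\le(2\Theta\|M\|)^3$. Since $\|M\|\le\xi$ for large $\xi$, at $h=h_0/(\xi\Theta)$ we have
$$
a(h)\ge h_0\,\frac{\chi}{\xi\Theta}-\frac43h_0^3.
$$
When $I_1>29I_2$, this exceeds a positive constant for small fixed $h_0$. Inserting it in Eqs. (6)–(8) gives Eq. (9) and the bounds on $S_0$ and on the number of sweeps.

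# Supplementary Material

## I. Fermionization and mode occupations

Set $h=0$, write $Z_j=\sigma_j^z$, and let bond $i$ join sites $i$ and $i+1$. The operators
$$
c_i=\tfrac12\Big(\prod_{j\le i}\sigma_j^x\Big)(Z_i-Z_{i+1})
$$
are canonical fermions, and $K_i=c_i^\dagger c_i$ counts the kink on bond $i$. The spin $Z_j$ anticommutes with $c_i$ for $i\ge j$ and commutes with it otherwise. On the infinite chain we work in the algebra generated by the $c_i$ and $Z_0$ [18].

Since $\sigma_j^x=(c_{j-1}+c^\dagger_{j-1})(c_j-c_j^\dagger)$, the state is Gaussian. Each pair of momenta $\pm k$ is a two-level system with Hamiltonian $2(\mathcal J-\Gamma\cos k)\tau^z+2\Gamma\sin k\,\tau^x$. Its energies are $\pm\omega_k$ and its mixing angle is $\theta_k$, where
$$
\mathcal J-\Gamma e^{-ik}=\tfrac12\omega_ke^{i\theta_k}.
$$
Let $p_k(s)$ be its excitation probability.

Put $\delta=|s-s_c|+|k|$. Direct differentiation in $s$ gives $\omega_k\ge\delta/C$, $|\partial_s\omega_k|\le C$, $|\partial_s\theta_k|\le C|k|/\delta^2$ and $|\partial_s^2\theta_k|\le C|k|/\delta^3$. The adiabatic theorem [19] bounds the transition amplitude over an interval by
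$$
\frac C{t_a}\left[\max\frac{|\partial_s\theta_k|}{\omega_k}+\int\left(\frac{|\partial_s^2\theta_k|+|\partial_s\theta_k|^2}{\omega_k}+\frac{|\partial_s\theta_k\,\partial_s\omega_k|}{\omega_k^2}\right)ds\right].
$$
If $\delta\ge\delta_0\ge|k|$ on the interval, this is at most $C|k|/(t_a\delta_0^3)$. Taking $\delta_0=|k|$ and writing $q=k\xi$, we obtain for all $s$
$$
p_k\le\min(1,Cq^{-4}). \tag{S1}
$$

Now fix $q\neq0$. Outside the window $|s-s_c|\le Yt_a^{-1/2}$ the amplitude is at most $C|q|/Y^3$. Inside it, the rescaled Hamiltonian converges uniformly to that of a Landau-Zener crossing. Letting $t_a\to\infty$ and then $Y\to\infty$ gives the known limit [2]
$$
p_k\to p(q)=e^{-q^2/4\pi}\qquad(s>s_c). \tag{S2}
$$
We will use the moments
$$
\int\frac{dq}{2\pi}\,\big(p,\ p^2,\ q^2p,\ q^2p^2\big)=\big(1,\ 2^{-1/2},\ 2\pi,\ 2^{-3/2}\,2\pi\big). \tag{S3}
$$
Equation (S1) supplies the domination needed to pass to these limits.

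## II. Dressed spins

For $s>s_c$ we have $\theta_k=\sum_{r\ge1}g^r\sin(kr)/r$. The Bogoliubov rotation that diagonalizes $H$ is therefore generated by a pairing operator $G(s)$ whose terms of range $r$ have norm $O(g^r)$. The operators $G(s)$ commute with one another. Each defines an automorphism of the quasi-local spin algebra [17].

We mark rotated, or dressed, operators by a tilde. They obey the same algebra as the bare ones, and $\tilde M=M$ at $s=1$. We claim that
$$
\begin{aligned}
\|M\|_s&=o(\xi)&&(s<s_c),\\
\|M-m\tilde M\|_s+\|\partial_s\tilde M\|_s&=o(\xi)&&(s>s_c).
\end{aligned} \tag{S4}
$$

By Eq. (S1), the state converges locally to the spin-flip-symmetric ground state $\Omega$ of $H(s)$. Let $O_j$ be the translates of a quasi-local operator. Cut the support of $f$ into segments of $r$ sites, on each of which $f$ varies by $O(r/\xi)$. The triangle inequality and translation invariance give
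$$
\limsup_{t_a\to\infty}\frac1\xi\Big\|\sum_jf_jO_j\Big\|_s\le\frac1r\,\Omega\Big(\Big|\sum_{j=1}^rO_j\Big|^2\Big)^{1/2}. \tag{S5}
$$

For $s<s_c$, take $O_j=Z_j$. Correlations decay in the paramagnet [20], so the right side vanishes as $r\to\infty$.

For $s>s_c$, $\Omega$ is the equal mixture of the states $\Omega_\pm$ in which all $\tilde Z_j=\pm1$. These are product states of the dressed spins, so the right side vanishes as $r\to\infty$ whenever $\Omega_\pm(O_j)=0$. This holds for $O_j=Z_j-m\tilde Z_j$, because the spontaneous magnetization is $\Omega_\pm(Z_j)=\pm(1-g^2)^{1/8}$ [20]. It also holds for $O_j=\partial_s\tilde Z_j=i[G',\tilde Z_j]$, because $\Omega_\pm$ are eigenstates of $\tilde Z_j$. This proves Eq. (S4).

## III. Kink motion in the ordered phase

In this section $s>s_c$ and all operators are dressed, so we drop the tildes. Up to a constant, $H=\sum_{i,r}\eta_rc_i^\dagger c_{i+r}$. The $\eta_r$ are the real, even, exponentially decaying Fourier coefficients of
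$$
\omega_k=\omega_{k=0}+Dk^2+O(k^4).
$$
Put $F_i=\sum_{j\le i}f_j$. We prove two equal-time estimates:
$$
\tfrac12\langle[M,[H,M]]\rangle=2D+o(1), \tag{S6}
$$
$$
\|[H,M]\|_s\le\big(\sqrt{179}\,D+o(1)\big)\,\bar n. \tag{S7}
$$

### A. Close pairs of kinks

Let $N$ count the kinks in an interval of bonds, and let $l=i+r$. Then
$$
\langle c_i^\dagger c_l^\dagger(N+2)c_lc_i\rangle\le Cr^2\bar n^4\ln^2\!\xi\,\big(1+\langle N\rangle\big). \tag{S8}
$$

To see this, replace $c_l$ by $e=c_l-c_i$, which is allowed because $c_i^2=0$. Equation (S1) gives $\langle c_i^\dagger c_i\rangle\le C\bar n$ and $\langle e^\dagger e\rangle\le Cr^2\bar n^3$. The pairing amplitude is odd in $k$ and has modulus $\sqrt{p_k(1-p_k)}$. Hence
$$
|\langle ec_i\rangle|\le|r|\int\frac{dk}{2\pi}\,|k|\sqrt{p_k}\le C|r|\bar n^2\ln\xi.
$$

Assign the weight $\bar n^{1/2}$ to $c_i$ and $c_i^\dagger$, and the weight $|r|\bar n^{3/2}$ to $e$ and $e^\dagger$. A normal-ordered contraction of two of these operators is at most $C\ln\xi$ times the product of their weights. By Parseval's identity, the normal-ordered contractions of one of them with $c_x$ or $c_x^\dagger$ form a sequence in $x$ whose $\ell^2$ norm is at most $C$ times its weight. Wick's theorem and the Cauchy-Schwarz inequality in $x$ now give Eq. (S8).

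### B. Sum rule

Let $M_{il}$ be the part of $M$ on the sites between bonds $i$ and $l$. It anticommutes with $c_i^\dagger c_l$, and the rest of $M$ commutes with $c_i^\dagger c_l$. Therefore
$$
\tfrac12[M,[c_i^\dagger c_l,M]]=-2c_i^\dagger c_l\,M_{il}^2.
$$
We have $M_{il}^2=(F_l-F_i)^2$ unless a kink lies strictly between the two bonds. By Cauchy-Schwarz and Eq. (S8), such configurations contribute $O(\bar n^3\ln^2\xi)$ after summation over $i$ and $r$.

For fixed $r$, $\langle c_i^\dagger c_{i+r}\rangle/\bar n\to1$ and $\bar n\sum_i(F_{i+r}-F_i)^2\to r^2/2$. These quantities are bounded by $C$ and $Cr^2$ respectively. The total therefore tends to $-\sum_r\eta_rr^2=2D$, which is Eq. (S6).

### C. Speed of the magnetization

For an interval $B$ of bonds with kink number $N$, and any operators $O_i$,
$$
\Big\|\sum_{i\in B}c_i^\dagger O_i\Big\|_s^2\le\sum_{i\in B}\langle O_i^\dagger(N+1)O_i\rangle. \tag{S9}
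$$
Indeed, after projecting on a kink pattern in $B$, only the $N$ occupied bonds contribute to the sum. Apply Cauchy-Schwarz to those terms, sum over patterns, and use $c_iNc_i^\dagger\le N+1$.

The commutator $[c_i^\dagger c_l,Z_j]$ vanishes unless site $j$ lies between the two bonds. In that case it equals $2\operatorname{sign}(i-l)\,c_i^\dagger Z_jc_l$. Replace $Z_j$ by $Z_i$, using $Z_{x+1}-Z_x=-2Z_xK_x$ and $c_i^\dagger K_i=0$. This gives the exact decomposition
$$
[H,M]=\sum_ic_i^\dagger Z_id_i+\mathcal E,\qquad d_i=2\sum_r\eta_r(F_i-F_{i+r})\,c_{i+r}.
$$

The remainder $\mathcal E$ consists of terms $c_i^\dagger Z_xK_xc_{i+r}$, with $x$ strictly between $i$ and $i+r$ and coefficients at most $4|r\eta_r|$. At fixed $r$ and $x-i$, only $O(\xi+|r|)$ values of $i$ occur. Apply Eqs. (S9) and (S8) to each such sum, and then sum over the offsets. The result is $\|\mathcal E\|_s=O(\bar n^{3/2}\ln\xi)=o(\bar n)$.

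The operator $d_i$ has symbol $\hat d_i(k)=2\sum_r\eta_r(F_i-F_{i+r})e^{ikr}$. Since $f$ has slope at most $\pi\bar n$, we have $|\hat d_i(k)|\le C(|k|+\bar n)$. For $i$ outside the biased block, $|\hat d_i|$ is at most $C\bar n$ times a factor that decays exponentially with the distance to the block. Those terms contribute $O(\bar n^{3/2})$ to the norm.

Inside the block, put $y=i/\xi$ and $\varphi(y)=\cos\pi y$. Taylor expansion at fixed $q$ and $|y|<1/2$ gives
$$
|\hat d_i(k)|^2/\bar n^2\to4D^2\big(4q^2\varphi^2+\varphi'^2\big).
$$
Take $B$ in Eq. (S9) to be the block, so that $\langle N\rangle\to1$. Wick's theorem gives
$$
\langle d_i^\dagger Nd_i\rangle=\langle d_i^\dagger d_i\rangle\langle N\rangle+\sum_{x\in B}\Big(|\langle c_xd_i\rangle|^2-|\langle c_x^\dagger d_i\rangle|^2\Big).
$$
Dropping the negative terms and applying Parseval's identity,
$$
\langle d_i^\dagger(N+1)d_i\rangle\le\int\frac{dk}{2\pi}\,|\hat d_i|^2\,p_k\big(2+\langle N\rangle-p_k\big).
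$$
Summing over $i$ and using Eq. (S3), we find
$$
\begin{aligned}
\limsup\frac{\|[H,M]\|_s^2}{\bar n^2}
&\le4D^2\int_{-1/2}^{1/2}dy\int\frac{dq}{2\pi}\big(4q^2\varphi^2+\varphi'^2\big)\,p\,(3-p)\\
&=4D^2\Big[4\pi\big(3-2^{-3/2}\big)+\frac{\pi^2}2\big(3-2^{-1/2}\big)\Big]\le179\,D^2.
\end{aligned}
$$
This proves Eq. (S7).

## IV. Response in the Kibble-Zurek regime

### A. From equal-time estimates to the response

Let $U(s)$ be the unbiased evolution and $\psi_0$ the initial state. For $s>s_c$ put $x(s)=U^\dagger\tilde MU\psi_0$. The Kubo formula reads
$$
\chi=\frac{t_a}{\sum_jf_j}\int_0^1w(s)R(s)\,ds,\qquad R(s)=2\operatorname{Im}\langle U(s)^\dagger MU(s)\psi_0,\ x(1)\rangle. \tag{S10}
$$
For every $s$, $|R|\le2\|M\|^2=O(\xi^2)$. By Eq. (S4), $R=o(\xi^2)$ for $s<s_c$, while for $s>s_c$
$$
R(s)=2m\operatorname{Im}\langle x(s),x(1)\rangle+o(\xi^2).
$$

We use a form of the isoperimetric inequality. If a curve $x$ on $[s,1]$ in Hilbert space has length $\ell$, then
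$$
\Big|\operatorname{Im}\langle x(s),x(1)\rangle-\int_s^1\operatorname{Im}\langle x,x'\rangle\,ds'\Big|\le\frac{\ell^2}\pi. \tag{S11}
$$
To prove it, parametrize the curve by arc length $\sigma$. The left side becomes
$$
\tfrac12\Big|\iint\operatorname{sign}(\sigma-\sigma')\,\langle\dot x(\sigma'),\dot x(\sigma)\rangle\,d\sigma\,d\sigma'\Big|.
$$
The sign kernel on $[0,\ell]$ has the complete set of eigenfunctions $e^{i\pi(2n+1)\sigma/\ell}$, and its norm is $2\ell/\pi$. Since $\int\|\dot x\|^2d\sigma=\ell$, Eq. (S11) follows.

For our curve, $x'=U^\dagger\big(it_a[H,\tilde M]+\partial_s\tilde M\big)U\psi_0$. Equations (2) and (3) give $t_aD=\xi^2|u'|$. By Eqs. (S4), (S6) and (S7),
$$
\operatorname{Im}\langle x,x'\rangle=2\xi^2|u'|+o(\xi^2),\qquad\|x'\|\le\sqrt{179}\,\xi\,|u'|+o(\xi).
$$
Integrating from $s$ to $1$ and applying Eq. (S11),
$$
\big|R(s)/\xi^2-4mu\big|\le\frac{358}\pi\,mu^2+o(1).
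$$
Now $358/(4\pi)<29$ and $\sum_jf_j\simeq2\xi/\pi$. Because $R/\xi^2$ is bounded on all of $[0,1]$, we may integrate this estimate in Eq. (S10), including through the critical point. This proves Eq. (4).

### B. Static bias

Take $w=\mathcal J$ and assume condition (5). Changing variables from $s$ to $u$ gives
$$
I_p=8\pi^2b\int_0^\infty W(u)\,u^p\,du,\qquad W=\frac{m(1-g)}g.
$$
Condition (5) implies $dg/du\ge6\pi^2(1-g)$. Moreover,
$$
-(1-g)\frac{d\ln W}{dg}=\frac1g+\frac g{4(1+g)}\ge\frac98.
$$
Thus $W(u)e^{\kappa u}$ is nonincreasing for $\kappa=27\pi^2/4$.

The ratio $I_2/I_1$ is the mean of $u$ under a density proportional to $ue^{-\kappa u}$ times a nonincreasing function. It is therefore at most $2/\kappa$. Since $58/\kappa<7/8$, we obtain $I_1-29I_2>I_1/8$, which gives the stated bound on $\chi$.

For the standard schedule, $b=E/8$ and
$$
-\frac{g'}{g\mathcal J}=\frac1{Es^2(1-s)}\ge\frac{27}{32\,b},
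$$
so condition (5) holds.

## V. Bounds for incoherent models

### A. Limited entanglement

Let $\rho(t)$ be the unbiased state, and let $\mathcal V_h$ be the biased propagator from $t$ to $t_a$. By Duhamel's formula, the two final states differ by $ih\int w\,\mathcal V_h\big([M,\rho(t)]\big)\,dt$. A quantum channel does not increase the trace norm of a Hermitian operator, so
$$
\Delta\le|h|\int w\,\|[M,\rho(t)]\|_1\,dt. \tag{S12}
$$
For a pure state, $\|[M,\rho]\|_1=2\sqrt{\operatorname{Var}M}$. The variance adds over product clusters. A cluster with at most $N_e$ biased qubits contributes at most $(\sum|f_j|)^2\le N_e\sum f_j^2$, with both sums over the cluster. Convexity of the trace norm now gives Eq. (6).

The certificate is also robust. Replacing $\rho$ by $\rho'$ changes the norm in Eq. (S12) by at most $2\|M\|\|\rho-\rho'\|_1$. A passing device therefore stays, on time average, at a trace distance of order one from all states with $N_e=o(\xi)$.

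### B. Flux noise

Write the bath coupling as $\sum_jZ_j\Phi_j(t)$. Extend $w$ to a Lipschitz function $\bar w$ of compact support, and put $v(t)=\bar w(t/t_a)$. The bias is equivalent to displacing the initial bath state so that the free field $\Phi_j(t)$ has mean $-hf_jv(t)$. Thus $a(h)=\operatorname{Tr}[\hat A\rho_B(h)]$ for an $h$-independent bath operator with $\|\hat A\|\le1$.

Displacing a Gaussian Wigner function multiplies it, to first order, by a linear function. Hence $\partial_h\rho_B=\frac12\{\Lambda,\rho_B\}$, where
$$
\Lambda=-\sum_jf_j\int z(t)\big(\Phi_j(t)-\langle\Phi_j(t)\rangle\big)\,dt,\qquad\hat z(\omega)=\frac{\hat v(\omega)}{S(\omega)}.
$$
The kernel $z$ is fixed by requiring $\partial_h\langle\Phi_j\rangle=-f_jv$. The same formula holds for classical noise. By Cauchy-Schwarz, for every $h$,
$$
|a'(h)|^2\le\langle\Lambda^2\rangle=Q\int\frac{d\omega}{2\pi}\frac{|\hat v|^2}{S}\le\frac Q{S_0}\int\Big(v^2+\frac{\dot v^2}{\omega_0^2}\Big)dt.
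$$
The last integral is $O(t_a)$ when $\omega_0t_a\ge1$. Integrating in $h$ gives Eq. (7).

### C. Monte Carlo methods

Suppose the bias changes a rate $r$ to $re^{\zeta}$. The relative entropy between the unbiased and biased trajectory laws is the unbiased expectation of
$$
\int dt\sum_{\text{moves}}r\,\big(e^\zeta-1-\zeta\big).
$$
For $|\zeta|\le1$ the bracket is at most $\zeta^2$, so the relative entropy is at most $\nu t_a\lambda^2h^2Q$. Pinsker's inequality gives Eq. (8).

For the algorithms listed in the main text, the bias changes the dimensionless action difference of a move by at most $2\beta w|hf_j|$. The logarithm of a Metropolis or heat-bath acceptance probability changes by no more than this, which gives the stated $\lambda$.

## VI. The frustrated ring

Absorb the reversed bond by setting $Z_{j+L}=-Z_j$. The kink number is odd. Fermion momenta are even or odd multiples of $\pi/L$, according to whether $\prod_j\sigma_j^x$ is $+1$ or $-1$. For fixed $g<1$, $\omega_k$ is analytic, so the vacuum energies of the two sectors agree up to terms exponentially small in $L$. The ground state $\psi$ holds one dressed kink with $k=0$.

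There are $2L$ one-kink configurations, labelled by $y$ modulo $2L$, with $Z_j=+1$ for $y-L<j\le y$. On them,
$$
M(y)=\frac{\sin[\pi(y+\tfrac12)/L]}{\sin(\pi/2L)}.
$$
In dressed variables $\psi$ is uniform in $y$. Hence $\tilde M\psi$ contains only $k=\pm\pi/L$. It is an exact eigenstate, with excitation energy $\epsilon=(1+o(1))\pi^2D/L^2$. The dressed kink density is $1/L$, so the argument of Sec. II gives $\|(M-m\tilde M)\psi\|=o(L)$.

During the final ramp the gap of each pair of modes stays bounded below. Each pair follows adiabatically, phase included, with error $O(L^{-3/2})$. The total error is $O(L^{-1/2})$, as is the relative dynamical phase between $\psi$ and $\tilde M\psi$. Up to a common phase, these two vectors therefore become the uniform state in $y$ and $M(y)$ times that state.

With $A=\operatorname{sign}M$, the Kubo kernel at time $t$ in the pause is
$$
2m\,\overline{|M|}\,\sin[\epsilon(t_p-t)]+o(L),\qquad\overline{|M|}=\frac{4L}{\pi^2}\,(1+o(1)),
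$$
where the bar is the average over $y$. Averaging over the pause gives Eq. (10). Inserting it in Eq. (6), with $h\to0$ and $Q=L/2$, yields
$$
\frac{N_e}L\ge\frac{32\,m^2}{\pi^4}\Big(\frac{1-\cos\alpha}\alpha\Big)^2-o(1).
$$
At $g=1/2$ and $\alpha=3\pi/4$ the constant is $0.1604\ldots$, which proves Eq. (11).
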